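\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\id}{{\rm id}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\cone}{{\rm cone}}
\newcommand{\GL}{{\rm GL}}

\begin{document}

\title{Degree One Maps, Dominations and Special Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma$ be a finitely generated virtually RFRS group, for instance a virtually special group. For every finite free $\Zb\Gamma$-chain complex we find one finite quotient of $\Gamma$ over which all noncontractible homotopy retracts of the complex have nonzero homology.

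For such fundamental groups this settles, in all dimensions, the problems of Hopf and Borsuk: every degree one self-map of a closed oriented manifold is a homotopy equivalence, and two finite complexes which dominate each other are homotopy equivalent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{S-introduction}

There are two classical ways to say that one space is at least as complicated as another. A map $d\colon X\to Y$ is a {\it domination} if it has a right homotopy inverse, and then $X$ is said to {\it dominate} $Y$. Between closed oriented manifolds of the same dimension one uses maps of degree one. Each notion raises the question whether a space can be strictly more complicated than itself. Hopf asked whether every degree one self-map of a closed oriented manifold is a homotopy equivalence \cite[Problem 5.26]{Kirby}. Borsuk asked whether two compact ANRs which dominate each other are homotopy equivalent \cite{Borsuk}; see also \cite{KKR, Kol14}.

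In both problems one has a self-map which is surjective on the fundamental group $\Gamma$. If $\Gamma$ is residually finite, the map induces an automorphism of $\Gamma$. For aspherical spaces nothing more is needed; see \cite{Neofytidis} for stronger results in that setting. In general the chain complex $C$ of the universal cover splits, up to homotopy, into a twisted copy of itself and a complementary summand $K$, and one must show that $K$ is contractible.

This has been done for small groups and in low dimensions. Hausmann answered Hopf's question when $\Gamma$ is virtually nilpotent, and when $\Gamma$ is Hopfian and the dimension is at most four \cite{Hausmann}. For virtually polycyclic $\Gamma$ the ring $\Zb\Gamma$ is Noetherian, and this gives a positive answer to Borsuk's question \cite{Kol07, KKR}.

For larger groups there are two difficulties. Additive invariants computed on finite models of $\Gamma$ prove Hopf-type statements for free and induced modules over sofic groups \cite{ES, LL}, but an invariant such as the von Neumann dimension cannot distinguish an $L^2$-acyclic complex from a contractible one. Nor can one simply look for a finite quotient of the lowest homology module of $K$. Over a product of two free groups there are nonzero finitely presented modules with no nonzero finite quotient (Example~\ref{E-module}).

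We overcome these difficulties for groups which are virtually residually finite rationally solvable (RFRS) in the sense of Agol \cite{Agol08}. This class contains all {\it virtually special} groups, by which we mean finitely generated groups with a finite-index subgroup that embeds in a right-angled Artin group. Among them are the finitely generated free, surface and Coxeter groups \cite{HW}, the cubulated hyperbolic groups and the fundamental groups of finite-volume hyperbolic $3$-manifolds \cite{Agol13, Wise}, and the limit groups and one-relator groups with torsion \cite{Wise}. Finitely generated subgroups and finite direct products of virtually special groups are again virtually special. Our main algebraic result is the following.

\begin{theorem} \label{T-main}
Let $\Gamma$ be a finitely generated virtually RFRS group and let $C$ be a finite free chain complex over $\Zb\Gamma$. There are a finite-index normal subgroup $L$ of $\Gamma$ and an integer $q\ge 2$ such that a homotopy retract $K$ of $C$ is contractible if and only if
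$$H_*(\Zb/q\otimes_{\Zb L}K)=0.$$
\end{theorem}

The length of this finite abelian group is therefore an additive invariant of the summands of $C$ which vanishes only on the contractible ones.

The proof is an induction on the dimension of $C$. Its main external input is the theorem behind Kielak's virtual fibring criterion \cite{Kielak}, extended to all fields by Jaikin-Zapirain \cite{Jaikin} and Fisher \cite{Fisher}. We apply it to maximal invertible submatrices of the differentials of $C$. This gives a single character, on a finite-index subgroup, for which all $L^2$-acyclic retracts of $C$ have vanishing Novikov homology. The truncation argument underlying Ranicki's finite domination criterion \cite{Ranicki} then shows that, over the kernel of the character, all of them are retracts of one finite complex of smaller dimension. The kernel is usually infinitely generated, so we induce back to $\Gamma$ before repeating the argument. A related drop in cohomological dimension for kernels of characters was proved by Fisher \cite{FisherCD}. In dimension three, Friedl and Vidussi \cite{FV} used the RFRS condition to recognize product sutured manifolds from the homology of finite covers.

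The first consequence of Theorem~\ref{T-main} concerns Hopf's problem.

\begin{theorem} \label{T-Hopf}
Let $M$ be a closed connected oriented manifold whose fundamental group is virtually RFRS. Every map $M\to M$ of degree $\pm1$ is a homotopy equivalence. Moreover, if $M'$ is a closed connected oriented manifold and there are maps $M\to M'$ and $M'\to M$ of degree $\pm1$, then both maps are homotopy equivalences.
\end{theorem}

There is no restriction on the dimension or on the higher homotopy groups of $M$. As far as we know, the statement was open when $\pi_1(M)$ is, for example, a product of two nonabelian free groups or the group of a closed hyperbolic $3$-manifold.

The second consequence concerns Borsuk's problem.

\begin{theorem} \label{T-Borsuk}
Let $P$ be a connected finite CW complex whose fundamental group is virtually RFRS.
\begin{enumerate}
\item Every domination $P\to P$ is a homotopy equivalence. A space which dominates $P$ and is dominated by $P$ is homotopy equivalent to $P$.
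\item Suppose also that $\pi_1(P)$ is linear over a field, as is the case when it is virtually special. In every sequence $P\to X_1\to X_2\to\cdots$ of dominations between CW complexes, all but finitely many maps are homotopy equivalences.
\end{enumerate}
\end{theorem}

Compact metrizable ANRs, and in particular closed topological manifolds, have the homotopy type of finite complexes \cite{West}. So Theorem~\ref{T-Borsuk} applies in Borsuk's original setting. Ko{\l}odziejczyk proved both assertions for virtually polycyclic fundamental groups, with a uniform bound in the second \cite{Kol07}. She also proved the first for $2$-complexes whose fundamental group is Hopfian and has a finite aspherical presentation \cite{Kol14}.

We do not settle the problems of Hopf and Borsuk for arbitrary fundamental groups. Theorem~\ref{T-main} itself fails for some finitely presented linear groups (Example~\ref{E-BS}).

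Section~\ref{S-preliminary} fixes notation and states the results we quote. The inductive step occupies Section~\ref{S-reduction}, and Theorem~\ref{T-main} is deduced from it in Section~\ref{S-length}. Section~\ref{S-degree} contains a Whitehead theorem for finite covers and the proof of Theorem~\ref{T-Hopf}. Dominations are treated in Section~\ref{S-domination}. Section~\ref{S-application} records consequences for profinite completions, Poincar\'e duality and decidability.

All rings have units, and modules are left modules unless stated otherwise. The letter $\Lambda$ always denotes a commutative ring.

\section{Preliminaries} \label{S-preliminary}

\subsection{Complexes and retracts} \label{SS-complex}

A {\it complex} over a ring $R$ will mean a chain complex of projective $R$-modules concentrated in nonnegative degrees. Such a complex is acyclic if and only if it is contractible. A chain map between two of them is a homotopy equivalence if and only if it induces an isomorphism on homology. A complex is {\it finite free} if its modules are finitely generated and free, and almost all of them are zero. It has {\it dimension at most $n$} if it vanishes in degrees greater than $n$. We write elements of finitely generated free modules as rows, so that matrices act on the right.

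\begin{definition} \label{D-retract}
A complex $K$ is a {\it homotopy retract}, or simply a {\it retract}, of a complex $C$ if there are chain maps $u\colon K\to C$ and $r\colon C\to K$ with $ru\simeq\id_K$.
\end{definition}

This relation is transitive. It is preserved by extension of scalars and by restriction from a group ring to the ring of a subgroup.

\begin{lemma} \label{L-complement}
In the situation of Definition~\ref{D-retract}, one has $C\simeq K\oplus\cone(u)$.
\end{lemma}
\begin{proof}
The long exact sequence of the cone breaks into short exact sequences, which are split by $r_*$. Hence the chain map $C\to K\oplus\cone(u)$ given by $r$ and the canonical inclusion is an isomorphism on homology.
\end{proof}

For a complex $K$ over $\Lambda\Gamma$ and a subgroup $N$ of $\Gamma$, put
$$K_N=\Lambda\otimes_{\Lambda N}K.$$
If $K$ is the chain complex of a universal cover, then $K_N$ is that of the cover corresponding to $N$.

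\begin{lemma} \label{L-up}
Let $K$ be a complex over $\Lambda\Gamma$, let $N\le N'\le\Gamma$ with $N$ normal in $N'$, and let $\Lambda'$ be a commutative $\Lambda$-algebra. If $\Lambda'\otimes_\Lambda K_N$ is acyclic, then $V\otimes_{\Lambda N'}K$ is acyclic for every right $\Lambda'[N'/N]$-module $V$. In particular $\Lambda'\otimes_\Lambda K_{N'}$ is acyclic.
\end{lemma}
\begin{proof}
The complex $\Lambda'\otimes_\Lambda K_N=\Lambda'[N'/N]\otimes_{\Lambda N'}K$ consists of projective $\Lambda'[N'/N]$-modules. It is therefore contractible over this ring, and it stays contractible after tensoring with $V$.
\end{proof}

\subsection{RFRS groups} \label{SS-RFRS}

A group $\Gamma$ is {\it RFRS} if it has a chain $\Gamma=\Gamma_0\ge\Gamma_1\ge\cdots$ of finite-index normal subgroups with trivial intersection such that $\Gamma_{i+1}$ contains the kernel of $\Gamma_i\to H_1(\Gamma_i;\Qb)$ for every $i$. This property passes to subgroups, and right-angled Artin groups are virtually RFRS \cite[Section 2]{Agol08}. A finitely generated virtually RFRS group is residually finite. By Mal'cev's theorem, each of its surjective endomorphisms is an automorphism.

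We write $\cN(\Gamma)$ for the set of normal subgroups of $\Gamma$ with virtually abelian quotient. It is closed under finite intersections. Suppose that $H$ has finite index in $\Gamma$ and that $J$ is the kernel of a homomorphism $H\to\Zb$. Then $J$ contains a member of $\cN(\Gamma)$, namely the commutator subgroup of the normal core of $H$.

\subsection{Hughes-free division rings} \label{SS-division}

Let $k$ be a field and let $\Gamma$ be a locally indicable group. Let $\cD$ be a division ring which contains $k\Gamma$ and is generated by it as a division ring. For $H\le\Gamma$, denote by $\cD_H$ the division subring generated by $kH$. The ring $\cD=\cD_\Gamma$ is {\it Hughes-free} if the following holds: whenever $H\le\Gamma$ is finitely generated, $\chi\colon H\to\Zb$ is an epimorphism and $\chi(t)=1$, the powers of $t$ are left linearly independent over $\cD_{\ker\chi}$. Such a ring is unique when it exists \cite{Hughes}.

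For a matrix $A$ over $k\Gamma$, we write $\rk_{\cD_\Gamma}A$ for its rank over $\cD_\Gamma$, and $\rk_kA$ for the rank of its image under the augmentation $k\Gamma\to k$.

\begin{theorem} \label{T-division}
Let $\Gamma$ be a finitely generated RFRS group and let $k$ be a field. Then $k\Gamma$ has a Hughes-free division ring $\cD_\Gamma$, and the following hold.
\begin{enumerate}
\item For every matrix $A$ over $k\Gamma$, one has $\rk_{\cD_\Gamma}A\ge\rk_kA$.
\item For every finite-index subgroup $H$ of $\Gamma$, multiplication gives an isomorphism $\cD_H\otimes_{kH}k\Gamma\to\cD_\Gamma$ of $(\cD_H,k\Gamma)$-bimodules.
\end{enumerate}
\end{theorem}

Existence and (1) are due to Jaikin-Zapirain, who shows that $\cD_\Gamma$ is the universal division ring of fractions of $k\Gamma$ \cite[Corollary 1.3]{Jaikin}. Part (2) follows from Gr\"ater's theorem \cite{Grater} that, for normal $H$, representatives of distinct cosets of $H$ are linearly independent over $\cD_H$. Indeed, their $\cD_H$-span is then a finite-dimensional subring of $\cD_\Gamma$ containing $k\Gamma$, so it is a division ring and equals $\cD_\Gamma$. For general $H$, apply this to the normal core of $H$, viewed as a subgroup of $\Gamma$ and of $H$.

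\subsection{Novikov rings} \label{SS-Novikov}

Let $\chi\colon H\to\Zb$ be an epimorphism with kernel $J$, and let $\chi(t)=1$. The two {\it Novikov rings} of $\chi$ with coefficients in $\Lambda$ are
\begin{align*}
\widehat{\Lambda H}^{+}&=\Big\{\sum_{j\ge j_0}a_jt^j: j_0\in\Zb,\ a_j\in\Lambda J\Big\},\\
\widehat{\Lambda H}^{-}&=\Big\{\sum_{j\le j_0}a_jt^j: j_0\in\Zb,\ a_j\in\Lambda J\Big\}.
\end{align*}
Their multiplication extends that of $\Lambda H$.

Suppose that $H$ is finitely generated and RFRS and that $k$ is a field. Conjugation by $t$ preserves $\cD_J$, so we can form the skew Laurent series division rings
$$\cE^+=\cD_J((t)),\qquad \cE^-=\cD_J((t^{-1})).$$
By Hughes-freeness, $\cD_J$ and $t^{\pm1}$ generate a skew Laurent polynomial ring inside $\cD_H$. This is an Ore domain with division ring of fractions $\cD_H$. We thus have embeddings
\begin{equation} \label{E-common}
\cD_H\subseteq\cE^{\pm}\supseteq\widehat{kH}^{\pm}
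\end{equation}
which agree on $kH$.

If $H$ has finite index $m$ in $\Gamma$, then $\Lambda\Gamma$ is a free $\Lambda H$-module of rank $m$. After a choice of coset representatives, an $a\times b$ matrix $A$ over $\Lambda\Gamma$ becomes an $ma\times mb$ matrix over $\Lambda H$, which we denote by $A|_H$.

\begin{theorem} \label{T-Kielak}
Let $\Gamma$ be a nontrivial finitely generated RFRS group, let $k$ be a field, and let $A$ be a square matrix over $k\Gamma$ which is invertible over $\cD_\Gamma$. There are a finite-index subgroup $H$ of $\Gamma$ and an epimorphism $\chi\colon H\to\Zb$ such that $A|_H$ is invertible over both $\widehat{kH}^{+}$ and $\widehat{kH}^{-}$.
\end{theorem}

For $k=\Qb$ this is \cite[Theorem 5.2]{Kielak}, applied to the two-term complex with differential $A$. That theorem gives a nonempty open subset of $H^1(H;\Rb)$, invariant under change of sign, on which the Novikov homology vanishes. One takes a nonzero rational point of it. For arbitrary $k$, see \cite[Appendix]{Jaikin} and \cite[Section 6]{Fisher}.

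\section{Lowering the dimension} \label{S-reduction}

The goal of this section is the inductive step for Theorem~\ref{T-main}. Here $\Gamma$ is a nontrivial finitely generated RFRS group, $\Lambda$ is an integral domain with fraction field $k$, and $\cD_\Gamma$ is the Hughes-free division ring of $k\Gamma$. For $0\ne\lambda\in\Lambda$ we write $K[1/\lambda]$ for $\Lambda[1/\lambda]\otimes_\Lambda K$.

\begin{proposition} \label{P-reduction}
Let $C$ be a finite free complex over $\Lambda\Gamma$ of dimension at most $n$, where $n\ge0$. There are a nonzero $\lambda\in\Lambda$, a finite-index subgroup $H$ of $\Gamma$, an epimorphism $\chi\colon H\to\Zb$ with kernel $J$, and a finite free complex $W$ over $\Lambda[1/\lambda]J$ of dimension at most $n-1$, with the following property. If $K$ is a retract of $C$ and $k\otimes_\Lambda K_\Gamma$ is acyclic, then $K[1/\lambda]$ is a retract of $W$ over $\Lambda[1/\lambda]J$.
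\end{proposition}

It is important that none of the data depend on $K$. The proposition is obtained by combining Lemmas~\ref{L-generic}, \ref{L-Novikov} and \ref{L-window}.

\begin{lemma} \label{L-generic}
Let $K$ be a retract of a finite free complex $C$ over $\Lambda\Gamma$. If $k\otimes_\Lambda K_\Gamma$ is acyclic, then so is $\cD_\Gamma\otimes_{\Lambda\Gamma}K$.
\end{lemma}
\begin{proof}
Take $u$ and $r$ as in Definition~\ref{D-retract}. Put $e=ur$ and $B=\cone(\id-e)$, a finite free complex. For any ring homomorphism $\Lambda\Gamma\to S$, the map $e_*$ on $H_*(S\otimes_{\Lambda\Gamma}C)$ is an idempotent with image isomorphic to $H_*(S\otimes_{\Lambda\Gamma}K)$. An idempotent $e_*$ is zero exactly when $\id-e_*$ is bijective. So $S\otimes_{\Lambda\Gamma}K$ is acyclic if and only if $S\otimes_{\Lambda\Gamma}B$ is.

Let $b_i$ be the rank of $B_i$ and let $\partial_i$ be the differentials of $B$. By Theorem~\ref{T-division}(1),
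\begin{align*}
\dim_{\cD_\Gamma}H_i(\cD_\Gamma\otimes_{\Lambda\Gamma}B)
&=b_i-\rk_{\cD_\Gamma}\partial_i-\rk_{\cD_\Gamma}\partial_{i+1}\\
&\le b_i-\rk_k\partial_i-\rk_k\partial_{i+1}\\
&=\dim_kH_i(k\otimes_{\Lambda\Gamma}B)=0. \qedhere
\end{align*}
\end{proof}

\begin{lemma} \label{L-Novikov}
Let $C$ be a finite free complex over $\Lambda\Gamma$. There are a nonzero $\lambda\in\Lambda$, a finite-index subgroup $H$ of $\Gamma$ and an epimorphism $\chi\colon H\to\Zb$ with the following property. Let $R^\pm$ be the Novikov rings of $\chi$ with coefficients in $\Lambda[1/\lambda]$. If $K$ is a retract of $C$ and $\cD_\Gamma\otimes_{\Lambda\Gamma}K$ is acyclic, then $R^+\otimes_{\Lambda H}K$ and $R^-\otimes_{\Lambda H}K$ are acyclic.
\end{lemma}
\begin{proof}
Regard the differentials $\partial_i$ of $C$ as matrices, and put $\rho_i=\rk_{\cD_\Gamma}\partial_i$. Choose a $\rho_i\times\rho_i$ submatrix $A_i$ of $\partial_i$ which is invertible over $\cD_\Gamma$. Apply Theorem~\ref{T-Kielak} to the block sum of the $A_i$. We obtain $H$ and $\chi$ such that every $A_i|_H$ is invertible over both rings $\widehat{kH}^\pm$. Let $m=[\Gamma:H]$.

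We first choose $\lambda$. Fix $i$ and write $A=A_i|_H$. Truncating the inverse of $A$ over $\widehat{kH}^+$ at a sufficiently high power of $t$, we get a matrix $T$ over $kH$ such that the entries of $I-AT$ and $I-TA$ are supported on $\{\chi>0\}$. Suppose that all coefficients of $T$ lie in $\Lambda[1/\lambda]$. Then geometric series invert $AT$ and $TA$ over $R^+$, so $A$ is invertible over $R^+$. The same argument applies to the other sign. Only finitely many coefficients occur, so one $\lambda$ makes every $A_i|_H$ invertible over both $R^+$ and $R^-$.

Fix a sign, and write $R=R^\pm$ and $\cE=\cE^\pm$. By \eqref{E-common}, the division ring $\cE$ contains both $R$ and $\cD_H$. The matrix $\partial_i|_H$ has the submatrix $A_i|_H$, of size $m\rho_i$, which is invertible over $R$. Row and column operations over $R$ therefore bring $\partial_i|_H$ to the form
$$\begin{pmatrix}I_{m\rho_i}&0\\0&Q_i\end{pmatrix}.$$
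By Theorem~\ref{T-division}(2), the rank of $\partial_i|_H$ over $\cD_H$, and hence over $\cE$, is $m\rho_i$. Thus $Q_i$ is zero over $\cE$, and so it is zero over $R$.

It follows that, in a suitable basis of $R\otimes_{\Lambda H}C_{i-1}$, the boundaries are the span of the first $m\rho_i$ basis vectors, over $R$ as well as over $\cE$. A cycle over $R$ which becomes a boundary over $\cE$ is therefore a boundary over $R$. In other words, the map
\begin{equation} \label{E-injective}
H_*(R\otimes_{\Lambda H}C)\longrightarrow H_*(\cE\otimes_{\Lambda H}C)
\end{equation}
is injective.

Now let $K$ be as in the statement. Theorem~\ref{T-division}(2) gives
$$\cE\otimes_{\Lambda H}K\cong\cE\otimes_{\cD_H}(\cD_\Gamma\otimes_{\Lambda\Gamma}K),$$
and this complex is acyclic. The group $H_*(R\otimes_{\Lambda H}K)$ injects into $H_*(R\otimes_{\Lambda H}C)$ because $K$ is a retract. The composite of this injection with \eqref{E-injective} factors through $H_*(\cE\otimes_{\Lambda H}K)=0$. Hence $R\otimes_{\Lambda H}K$ is acyclic.
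\end{proof}

The next lemma is a form of Ranicki's criterion \cite{Ranicki} in which we keep track of the dominating complex. It holds for every group $H$.

\begin{lemma} \label{L-window}
Let $\Lambda'$ be a commutative ring, let $\chi\colon H\to\Zb$ be an epimorphism with kernel $J$, and let $R^\pm$ be its Novikov rings with coefficients in $\Lambda'$. Let $C$ be a finite free complex over $\Lambda'H$ of dimension at most $n$. There is a finite free complex $W$ over $\Lambda'J$ of dimension at most $n-1$ with the following property. Every retract $K$ of $C$ for which both complexes $R^\pm\otimes_{\Lambda'H}K$ are acyclic is a retract of $W$ over $\Lambda'J$.
\end{lemma}
\begin{proof}
Fix bases of the modules $C_i$. For a basis vector $x$ and $g\in H$, say that $gx$ has {\it level} $\chi(g)$. The elements of a fixed level span a finitely generated free $\Lambda'J$-submodule of $C_i$, and $C_i$ is the direct sum of these submodules. Choose $w\ge1$ such that the differential $\partial$ changes levels by at most $w$. For $0\le i\le n-1$, let $W_i\subseteq C_i$ be the sum of the levels $j$ with $|j|\le(n-i)w$. Put $W_i=0$ for $i\ge n$. Then $W$ is a finite free $\Lambda'J$-subcomplex of $C$.

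Write $C^\pm=R^\pm\otimes_{\Lambda'H}C$. The elements of $C^+$ are series whose levels are bounded below, and those of $C^-$ are series whose levels are bounded above. On each of $C$, $C^+$ and $C^-$, let $\pi$ be the projection onto the nonnegative levels. It is $\Lambda'J$-linear, and
$$(\id-\pi)C^+\subseteq C,\qquad \pi C^-\subseteq C.$$
Put $\delta=\partial\pi-\pi\partial$. If $x$ has level $j\ge0$, then $\delta x=(\id-\pi)\partial x$. If $x$ has level $j<0$, then $\delta x=-\pi\partial x$. Thus $\delta$ kills all levels $j$ with $|j|>w$, and all its values lie in the levels between $-w$ and $w$. In particular,
\begin{equation} \label{E-window}
\delta(C^\pm_{i+1})\subseteq W_i\qquad\text{for all }i\ge0.
\end{equation}
For $i\ge n$ this holds because $C^\pm_{i+1}=0$.

Let $K$ be as in the statement, with maps $u$ and $r$, and put $e=ur$. The complexes $R^\pm\otimes_{\Lambda'H}K$ are contractible. Hence there are $R^\pm$-linear maps $h^\pm\colon C^\pm_*\to C^\pm_{*+1}$ with $\partial h^\pm+h^\pm\partial=e$. Restrict them to $C$ and define
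$$s=(\id-\pi)h^++\pi h^-\colon C_*\longrightarrow C_{*+1}.$$
This map is $\Lambda'J$-linear, and
\begin{align*}
\partial s+s\partial
&=(\id-\pi)(\partial h^++h^+\partial)-\delta h^++\pi(\partial h^-+h^-\partial)+\delta h^-\\
&=e-(\delta h^+-\delta h^-).
\end{align*}
So $\varphi=\delta h^+-\delta h^-$ is a chain map $C\to C$ which is homotopic to $e$ over $\Lambda'J$. By \eqref{E-window}, it takes values in $W$. The composite of $\varphi u\colon K\to W$ and $r|_W\colon W\to K$ is homotopic to $reu=ruru$, and hence to $\id_K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-reduction}]
Take $\lambda$, $H$ and $\chi$ from Lemma~\ref{L-Novikov}. The complex $C[1/\lambda]$ is finite free over $\Lambda[1/\lambda]H$. Let $W$ be the complex which Lemma~\ref{L-window} associates with it. If $K$ is a retract of $C$ and $k\otimes_\Lambda K_\Gamma$ is acyclic, then both complexes $R^\pm\otimes_{\Lambda H}K$ are acyclic by Lemmas~\ref{L-generic} and \ref{L-Novikov}. So Lemma~\ref{L-window} applies to $K[1/\lambda]$.
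\end{proof}

\section{The length of a retract} \label{S-length}

We now iterate Proposition~\ref{P-reduction} to obtain Theorem~\ref{T-main}. The retracts are first detected over a virtually abelian quotient of $\Gamma$, and then over a finite one.

\begin{lemma} \label{L-induction}
Let $\Gamma$ be a nontrivial finitely generated RFRS group, let $\Lambda$ be an integral domain with fraction field $k$, and let $C$ be a finite free complex over $\Lambda\Gamma$. There are a nonzero $\lambda\in\Lambda$ and $N\in\cN(\Gamma)$ such that $K[1/\lambda]$ is acyclic for every retract $K$ of $C$ for which $k\otimes_\Lambda K_N$ is acyclic.
\end{lemma}
\begin{proof}
Let $C$ have dimension at most $n$. We use induction on $n$, for all $\Lambda$ at once. If $n=-1$, then $C=0$ and all its retracts are acyclic.

Let $n\ge0$. Take $\lambda_1$, $H$, $J$ and $W$ from Proposition~\ref{P-reduction}, and put $\Lambda_1=\Lambda[1/\lambda_1]$. The complex
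$$C'=\Lambda_1\Gamma\otimes_{\Lambda_1J}W$$
is finite free over $\Lambda_1\Gamma$ and has dimension at most $n-1$. The induction hypothesis gives a nonzero $\lambda_2\in\Lambda_1$ and $N'\in\cN(\Gamma)$ for $C'$. After multiplying $\lambda_2$ by a power of $\lambda_1$, we may assume that $\lambda_2\in\Lambda$. Put $\lambda=\lambda_1\lambda_2$. By Section~\ref{SS-RFRS}, we can choose $N\in\cN(\Gamma)$ contained in $N'\cap J$.

Let $K$ be a retract of $C$ such that $k\otimes_\Lambda K_N$ is acyclic. By Lemma~\ref{L-up}, both $k\otimes_\Lambda K_\Gamma$ and $k\otimes_\Lambda K_{N'\cap J}$ are acyclic. The first fact and Proposition~\ref{P-reduction} show that $K[1/\lambda_1]$ is a retract of $W$ over $\Lambda_1J$. Therefore
$$K'=\Lambda_1\Gamma\otimes_{\Lambda_1J}K[1/\lambda_1]$$
is a retract of $C'$.

As a right $J$-set, $\Gamma/N'$ is a disjoint union of copies of $J/(N'\cap J)$. Hence
$$k\otimes_{\Lambda_1}K'_{N'}=k[\Gamma/N']\otimes_{\Lambda J}K$$
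is a direct sum of copies of $k\otimes_\Lambda K_{N'\cap J}$, and is acyclic. By the choice of $N'$ and $\lambda_2$, the complex $K'[1/\lambda_2]$ is acyclic. As a complex of abelian groups it is a direct sum of copies of $K[1/\lambda]$, indexed by $\Gamma/J$. So $K[1/\lambda]$ is acyclic.
\end{proof}

\begin{lemma} \label{L-abelian}
Let $\Gamma$ be a finitely generated RFRS group and let $C$ be a finite free complex over $\Zb\Gamma$. There is $N\in\cN(\Gamma)$ such that $H_*(K_N)\ne0$ for every noncontractible retract $K$ of $C$.
\end{lemma}
\begin{proof}
This is clear if $\Gamma$ is trivial. Otherwise, Lemma~\ref{L-induction} with $\Lambda=\Zb$ gives a nonzero integer $\lambda$ and a subgroup $N_0$. For each prime $p$ dividing $\lambda$, the same lemma for $\Lambda=\Fb_p$ and the complex $C/pC$ gives a subgroup $N_p$. Let $N$ be the intersection of these finitely many members of $\cN(\Gamma)$.

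Let $K$ be a retract of $C$ with $K_N$ acyclic. By Lemma~\ref{L-up}, the complexes $\Qb\otimes K_{N_0}$ and $\Fb_p\otimes K_{N_p}$ are acyclic. So $K[1/\lambda]$ is acyclic, and so is $K/pK$ for every prime $p$ dividing $\lambda$. The exact sequence
$$0\longrightarrow K\stackrel{p}{\longrightarrow}K\longrightarrow K/pK\longrightarrow0$$
shows that each such $p$ acts bijectively on $H_*(K)$. Hence
$$H_*(K)=H_*(K)[1/\lambda]=H_*(K[1/\lambda])=0,$$
and $K$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
A contractible complex stays acyclic after tensoring, so only the converse needs proof. Restriction to a finite-index subgroup preserves finite free complexes and retracts, and does not change homology. By Lemma~\ref{L-up}, a finite-index subgroup $L$ which detects all noncontractible retracts may be replaced by its normal core. We may therefore assume that $\Gamma$ is RFRS.

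Take $N$ from Lemma~\ref{L-abelian}. Choose a finite-index subgroup $\Delta$ of $\Gamma$ containing $N$ such that $\Delta/N$ is abelian. Then $S=\Zb[\Delta/N]$ is a finitely generated commutative ring, and $C_N$ is a finite free complex over $S$. The finitely generated $S$-module $H_*(C_N)$ has finitely many associated primes. Choose maximal ideals $\fm_1,\dots,\fm_a$ such that each of these primes lies in some $\fm_j$. The fields $S/\fm_j$ are finite, since they are finitely generated as rings. Let $q\ge2$ be divisible by their characteristics. Let $L$ be a finite-index normal subgroup of $\Gamma$ which is contained in $\Delta$ and acts trivially on every $S/\fm_j$.

Let $K$ be a noncontractible retract of $C$. Then $H_*(K_N)$ is a nonzero submodule of $H_*(C_N)$. It is finitely generated, and its associated primes are among those of $H_*(C_N)$. So its localization at some $\fm=\fm_j$ is nonzero. Let $i$ be the least degree with $H_i(K_N)_\fm\ne0$. The complex $(K_N)_\fm$ of projective $S_\fm$-modules is exact below degree $i$. Therefore
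$$H_i\big((S/\fm)\otimes_{\Zb\Delta}K\big)\cong(S/\fm)\otimes_{S_\fm}H_i(K_N)_\fm,$$
and this is nonzero by Nakayama's lemma. Since $S/\fm$ is a module over $(\Zb/q)[\Delta/L]$, Lemma~\ref{L-up} shows that $\Zb/q\otimes K_L$ is not acyclic.
\end{proof}

\begin{definition} \label{D-length}
Let $\Gamma$, $C$, $L$ and $q$ be as in Theorem~\ref{T-main}. The {\it length} $\ell(K)$ of a retract $K$ of $C$ is the composition length of the abelian group $H_*(\Zb/q\otimes K_L)$.
\end{definition}

The length is an integer between $0$ and $\ell(C)<\infty$. It is invariant under homotopy equivalence and additive on direct sums. By Theorem~\ref{T-main}, it vanishes only on contractible retracts.

\begin{corollary} \label{C-chain}
Let $\Gamma$ be a finitely generated virtually RFRS group, and let $K^0$ be a retract of a finite free complex $C$ over $\Zb\Gamma$. For each $j\ge0$, let $K^{j+1}$ be a retract of $K^j$, with retraction $r_j\colon K^j\to K^{j+1}$. Then at most $\ell(C)$ of the maps $r_j$ fail to be homotopy equivalences.
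\end{corollary}
\begin{proof}
Let $u_j$ be a right homotopy inverse of $r_j$. By Lemma~\ref{L-complement}, $\cone(u_j)$ is a retract of $C$ and
$$\ell(K^j)=\ell(K^{j+1})+\ell(\cone(u_j)).$$
If $r_j$ is not a homotopy equivalence, then neither is $u_j$, and the last term is at least $1$.
\end{proof}

A family of finite-index normal subgroups of $\Gamma$ is {\it cofinal} if every finite-index subgroup contains one of them.

\begin{corollary} \label{C-contractible}
Let $\Gamma$ be a finitely generated virtually RFRS group and let $C$ be a finite free complex over $\Zb\Gamma$. If $C_L$ is acyclic for all $L$ in a cofinal family, then $C$ is contractible.
\end{corollary}
\begin{proof}
By Lemma~\ref{L-up}, $\Zb/q\otimes C_L$ is acyclic for every $q$ and every finite-index subgroup $L$. Apply Theorem~\ref{T-main} with $K=C$.
\end{proof}

We close the section with two examples. The first shows that residual finiteness, or even linearity, does not suffice for Corollary~\ref{C-contractible}. The second shows that the corollary has no analogue for finitely presented modules.

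\begin{example} \label{E-BS}
Let $\Gamma=\langle a,t\mid tat^{-1}=a^2\rangle$, a subgroup of $\GL_2(\Qb)$. Let $C$ be induced from the Koszul complex of the pair $(3,1+a)$ over $\Zb[a^{\pm1}]$. Then $H_0(C)$ is induced from a module with three elements, so it is nonzero. In a finite quotient $\Gamma/L$ the element $a$ is conjugate to its square, so its order $m$ is odd. The complex $C_L$ is a direct sum of Koszul complexes of $(3,1+a)$ over $\Zb[a]/(a^m-1)$. These two elements generate the unit ideal, because $(-1)^m-1=-2$. So every $C_L$ is acyclic.
\end{example}

\begin{example} \label{E-module}
Let $Q$ be an infinite finitely presented group with no nontrivial finite quotient \cite{Higman}, and let $F\to Q$ be an epimorphism from a free group of finite rank. The fibre product $\Delta=F\times_QF$ is a finitely generated proper subgroup of the right-angled Artin group $\Gamma=F\times F$. The kernel of $F\to Q$ maps onto every finite quotient of $F$, so $\Delta$ lies in no proper finite-index subgroup of $\Gamma$.

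Write $I_\Gamma$ and $I_\Delta$ for the augmentation ideals. The module $I_\Gamma/\Zb\Gamma I_\Delta$ is nonzero and finitely presented. A homomorphism from it to a finite module is a $1$-cocycle on $\Gamma$ which vanishes on $\Delta$. The zero set of such a cocycle is a finite-index subgroup containing $\Delta$, so the cocycle is zero.
\end{example}

\section{Degree one maps} \label{S-degree}

Theorem~\ref{T-Hopf} will follow from a version of Whitehead's theorem in which finite covers replace the universal cover. For a connected CW complex $Y$ and a normal subgroup $L$ of $\pi_1(Y)$, we write $Y_L$ for the corresponding cover.

\begin{theorem} \label{T-Whitehead}
Let $f\colon X\to Y$ be a map between connected finite CW complexes, and suppose that $\Gamma=\pi_1(Y)$ is virtually RFRS. Assume that, for all $L$ in a cofinal family, the map $f^*Y_L\to Y_L$ from the pulled-back cover induces an isomorphism on integral homology. Then $f_*\colon\pi_1(X)\to\Gamma$ is surjective. If $f_*$ is also injective, then $f$ is a homotopy equivalence.
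\end{theorem}
\begin{proof}
We may take $f$ cellular. Let $\widetilde Y$ be the universal cover of $Y$, and let $C$ be the cone of $C_*(f^*\widetilde Y)\to C_*(\widetilde Y)$. It is a finite free complex over $\Zb\Gamma$, and $C_L$ is the cone of $C_*(f^*Y_L)\to C_*(Y_L)$. By Corollary~\ref{C-contractible}, $C$ is contractible. Thus $f^*\widetilde Y\to\widetilde Y$ induces an isomorphism on homology.

In particular $f^*\widetilde Y$ is connected, which means that $f_*$ is surjective. If $f_*$ is also injective, then $f^*\widetilde Y$ is the universal cover of $X$, and Whitehead's theorem applies.
\end{proof}

\begin{lemma} \label{L-self}
Let $Y$ have the homotopy type of a connected finite CW complex, with $\Gamma=\pi_1(Y)$ virtually RFRS. Let $f\colon Y\to Y$ be surjective on $\pi_1$. Then $f$ induces an isomorphism on $\pi_1$, and it lifts to a map $f_L\colon Y_L\to Y_L$ for every characteristic finite-index subgroup $L$. If every such $f_L$ is surjective on integral homology, then $f$ is a homotopy equivalence.
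\end{lemma}
\begin{proof}
We may assume that $Y$ is a finite complex and that $f$ fixes a base point. By Mal'cev's theorem, $f_*$ is an automorphism. For characteristic $L$ we then have $f_*^{-1}(L)=L$. So $f^*Y_L$ is isomorphic to $Y_L$, and the map $f^*Y_L\to Y_L$ becomes a lift $f_L$.

A surjective endomorphism of the finitely generated abelian group $H_*(Y_L;\Zb)$ is bijective. The characteristic finite-index subgroups are cofinal because $\Gamma$ is finitely generated. Now apply Theorem~\ref{T-Whitehead}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Hopf}]
A map of degree $\pm1$ between closed connected oriented manifolds is surjective on $\pi_1$. By Poincar\'e duality it is also surjective on integral homology. Let $f\colon M\to M$ have degree $\pm1$. Each lift $f_L\colon M_L\to M_L$ has the same degree as $f$, so it is surjective on homology. By Lemma~\ref{L-self}, $f$ is a homotopy equivalence.

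Now let $f\colon M\to M'$ and $g\colon M'\to M$ have degree $\pm1$. Then $gf$ is a homotopy equivalence, so the surjection $f_*\colon\pi_1(M)\to\pi_1(M')$ is injective. Hence $\pi_1(M')$ is virtually RFRS, and $fg$ is a homotopy equivalence as well. It follows that $f$ and $g$ are homotopy equivalences.
\end{proof}

\section{Homotopy dominations} \label{S-domination}

This section is devoted to Theorem~\ref{T-Borsuk}. Part (1) rests on Lemma~\ref{L-self}. Part (2) uses Corollary~\ref{C-chain} together with the following two standard observations.

\begin{lemma} \label{L-lift}
Let $d\colon X\to Y$ be a cellular domination between connected CW complexes, and let $\widetilde Y$ be the universal cover of $Y$. Then $C_*(\widetilde Y)$ is a retract of $C_*(d^*\widetilde Y)$ over $\Zb[\pi_1(Y)]$, with retraction induced by $d$.
\end{lemma}
\begin{proof}
Choose a cellular map $u\colon Y\to X$ and a cellular homotopy from $\id_Y$ to $du$. The homotopy lifts to an equivariant homotopy from the identity of $\widetilde Y$ to a lift of $du$. By the universal property of the pullback, this lift factors as an equivariant map $\widetilde Y\to d^*\widetilde Y$ covering $u$, followed by the projection to $\widetilde Y$.
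\end{proof}

\begin{lemma} \label{L-linear}
Let $\Gamma_0\to\Gamma_1\to\cdots$ be epimorphisms of finitely generated groups. Suppose that all $\Gamma_j$ embed in one group $\GL_m(k)$, where $k$ is a field. Then all but finitely many of the epimorphisms are isomorphisms.
\end{lemma}
\begin{proof}
Fix $b$ generators of $\Gamma_0$. The homomorphisms $\Gamma_0\to\GL_m(k)$ which factor through $\Gamma_j$ form a Zariski closed subset $V_j$ of $\GL_m(k)^b$. These sets decrease, so $V_j=V_{j+1}$ for large $j$. For such $j$, a faithful representation of $\Gamma_j$ factors through $\Gamma_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Borsuk}]
(1). Let $d,u\colon P\to P$ satisfy $du\simeq\id$. Then $d$ is surjective on $\pi_1$, hence bijective, and so $u$ is bijective on $\pi_1$ too. For a characteristic finite-index subgroup $L$, both maps lift to $P_L$, and $d_Lu_L$ is homotopic to a deck transformation. So $d_L$ is surjective on homology. By Lemma~\ref{L-self}, $d$ is a homotopy equivalence.

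Let $d_1\colon P\to X$ and $d_2\colon X\to P$ be dominations. Then $d_2d_1$ is a domination, hence a homotopy equivalence. Thus $d_1$ has a left homotopy inverse as well as a right one.

(2). Put $X_0=P$, denote the maps by $d_j\colon X_j\to X_{j+1}$, and take them cellular. They are surjective on fundamental groups, and their right homotopy inverses embed every $\pi_1(X_j)$ in $\pi_1(P)$. By Lemma~\ref{L-linear}, there is $j_0$ such that $d_j$ induces an isomorphism on $\pi_1$ for all $j\ge j_0$. Use these isomorphisms to identify the groups $\pi_1(X_j)$, for $j\ge j_0$, with one group $\Gamma$. It is finitely generated and embeds in $\pi_1(P)$, so it is virtually RFRS.

Lemma~\ref{L-lift}, applied to the domination $P\to X_{j_0}$, shows that $C_*(\widetilde X_{j_0})$ is a retract of a finite free complex over $\Zb\Gamma$. For $j\ge j_0$ we have $d_j^*\widetilde X_{j+1}=\widetilde X_j$. So $C_*(\widetilde X_{j+1})$ is a retract of $C_*(\widetilde X_j)$, with retraction induced by $d_j$. By Corollary~\ref{C-chain}, all but finitely many of these retractions are chain homotopy equivalences. The corresponding maps $d_j$ are homotopy equivalences by Whitehead's theorem.
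\end{proof}

\section{Applications to finite quotients} \label{S-application}

Three further properties can now be read off from the finite quotients of a virtually RFRS group.

The first concerns inclusions of groups which induce isomorphisms of profinite completions. Platonov and Tavgen$'$ found proper finitely generated subgroups with this property in a product of two free groups \cite{PT}. Such examples disappear when the groups have finite classifying spaces and cohomology is taken into account. Recall that a group is {\it good} in the sense of Serre if the map to its profinite completion induces an isomorphism on cohomology for every finite coefficient module.

\begin{corollary} \label{C-Grothendieck}
Let $\Delta\le\Gamma$ be groups with finite classifying spaces, where $\Gamma$ is virtually RFRS. If restriction $H^*(\Gamma;V)\to H^*(\Delta;V)$ is an isomorphism for every finite $\Gamma$-module $V$, then $\Delta=\Gamma$. In particular, $\Delta=\Gamma$ if both groups are good and the inclusion induces an isomorphism of profinite completions.
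\end{corollary}
\begin{proof}
Let $f\colon X\to Y$ be the induced map of finite classifying spaces, and let $L$ be a finite-index normal subgroup of $\Gamma$. Taking $V=\Fb_p[\Gamma/L]$, we see that $f^*Y_L\to Y_L$ induces an isomorphism on mod $p$ cohomology for every prime $p$. Both spaces are finite complexes, so the map induces an isomorphism on integral homology. By Theorem~\ref{T-Whitehead}, the inclusion $\Delta\to\Gamma$ is surjective.
\end{proof}

The second concerns Poincar\'e complexes in the sense of Wall \cite{Wall}, for which duality is required with coefficients in the group ring.

\begin{corollary} \label{C-duality}
Let $Y$ be a connected finite CW complex with $\Gamma=\pi_1(Y)$ virtually RFRS, and let $z\in H_n(Y;\Zb)$. Suppose that, for every finite-index normal subgroup $L$ and every $i$, cap product with the transfer of $z$ is an isomorphism $H^{n-i}(Y_L;\Zb)\to H_i(Y_L;\Zb)$. Then $Y$ is an oriented Poincar\'e complex with fundamental class $z$.
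\end{corollary}
\begin{proof}
Make the $\Zb\Gamma$-duals of the modules $C_i(\widetilde Y)$ into left modules by means of $g\mapsto g^{-1}$. Cap product with a cycle representing $z$ is then a chain map
$${\rm Hom}_{\Zb\Gamma}(C_{n-*}(\widetilde Y),\Zb\Gamma)\longrightarrow C_*(\widetilde Y)$$
over $\Zb\Gamma$. Applying $\Zb\otimes_{\Zb L}-$ gives cap product with the transfer of $z$ on $Y_L$. After a shift of degrees, the cone of this chain map is a finite free complex satisfying the hypothesis of Corollary~\ref{C-contractible}. So the chain map is a homotopy equivalence.
\end{proof}

The third is algorithmic.

\begin{corollary} \label{C-algorithm}
Let $\Gamma$ be a finitely presented virtually RFRS group. There is an algorithm which decides whether a given finite free complex over $\Zb\Gamma$ is contractible. In particular, invertibility of square matrices over $\Zb\Gamma$ is decidable.
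\end{corollary}
\begin{proof}
The group $\Gamma$ is finitely presented and residually finite, so its word problem is solvable. Given a complex $C$, run two searches in parallel. One enumerates tuples of matrices over $\Zb\Gamma$ and tests whether they form a chain contraction. The other enumerates the finite quotients $\Gamma/L$ and tests whether $H_*(C_L)$ is nonzero. By Corollary~\ref{C-contractible}, exactly one of the searches terminates.
\end{proof}

\end{document}
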